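\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Thm}{Theorem}
\newtheorem{lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}

\def\<{\langle}
\def\>{\rangle}
\def\im{\mathrm{i}}
\def\bbbr{{\mathbb R}}
\def\bbbc{{\mathbb C}}
\def\iL{{\cal L}}
\def\tp{{\mathsf T}}
\def\Cov{\mathrm{Cov}}
\def\QCov{\mathrm{qCov}}
\DeclareMathOperator{\Det}{Det}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\ran}{ran}

\begin{document}

\centerline{\large\bf Quantum covariance, quantum Fisher information}
\bigskip
\centerline{\large\bf and the optimal determinant uncertainty principle}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The dynamical uncertainty principle bounds the determinant of a quantum covariance matrix by the determinant of a Fisher information matrix, while Robertson's principle bounds it by the determinant of a commutator matrix. In this paper the exact joint range of the three determinants is found, for every invertible density matrix, every number of observables and every choice of the covariance and of the Fisher information. The result strengthens the inequality of Gibilisco, Hiai and Petz for each such state, and it needs no hypothesis on the two standard functions. The optimal state-independent inequalities are also obtained.
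\end{abstract}

\section{Introduction}

An observable $A$ of a finite quantum system plays two roles. It can be measured in a state $D$, and then the outcome has a variance. It also generates a unitary motion of $D$, and the speed of this motion is measured by a quantum Fisher information. A fast motion forces a large variance. For several observables both quantities become matrices, and the comparison of their determinants is known as the dynamical uncertainty principle.

The noncommutativity of the observables with each other is recorded by a third matrix, formed by the expectations of their commutators. Its determinant is the lower bound in Robertson's uncertainty principle.

A state and a family of observables thus give three determinants, and many inequalities between them are known. Here we determine which triples actually occur in a given state. The answer, Theorem \ref{T:main}, is explicit in the ratios of the eigenvalues of $D$. Every valid inequality between the three determinants is a consequence of it.

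\section{From standard functions to ratios of eigenvalues}

A function $f:(0,\infty)\to(0,\infty)$ is {\bf standard} if it is operator monotone, $f(1)=1$ and $f(x)=xf(x^{-1})$. We write $f(0)$ for its limit at $0$ and $M_f(a,a'):=a'f(a/a')$ for the associated symmetric mean. Standard functions parametrize both the Fisher informations and the covariances that are monotone under coarse-graining \cite{P96,P02}.

Throughout the paper $f$ and $g$ are standard and $D=\Diag(\lambda_1,\dots,\lambda_n)$ is an invertible density matrix. We exclude $D=I/n$, for which all the lower bounds vanish. For self-adjoint $A$ and $A'$, the Fisher information and the covariance are
\begin{align*}
\gamma^f_D(A,A')&=\sum_{ij}\frac{\overline{A_{ij}}A'_{ij}}{M_f(\lambda_i,\lambda_j)},\\
\QCov^g_D(A,A')&=\sum_{ij}M_g(\lambda_i,\lambda_j)\overline{A_{ij}}A'_{ij}-(\Tr DA)(\Tr DA').
\end{align*}
The choice $g(x)=(1+x)/2$ gives the usual covariance. To self-adjoint matrices $A_1,\dots,A_m$ we attach the real $m\times m$ matrices
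\begin{gather*}
G:=\big[\QCov^g_D(A_i,A_j)\big],\qquad
F:=\big[\gamma^f_D(\im[D,A_i],\im[D,A_j])\big],\\
\Omega:=\Big[-\frac{\im}{2}\Tr D[A_i,A_j]\Big].
\end{gather*}
They do not change when multiples of $I$ are added to the observables. So we work in the real space $E:=\{A=A^*:\Tr DA=0\}$, with the inner product $\<A,A'\>:=\QCov^g_D(A,A')$.

Let $N$ be the number of pairs $(i,j)$ with $\lambda_i<\lambda_j$. List their ratios $\lambda_i/\lambda_j$, with repetitions, as
$$
0<x_1\le x_2\le\dots\le x_N<1 .
$$
Put
$$
b(x):=\frac{(1-x)^2}{f(x)g(x)},\qquad t(x):=\frac{1-x}{2g(x)},\qquad
b_r:=b(x_r),\quad t_r:=t(x_r).
$$
Both functions are strictly decreasing on $(0,1]$, so
\begin{equation}\label{E:order}
b_1\ge\dots\ge b_N>0,\qquad t_1\ge\dots\ge t_N>0 .
\end{equation}
If $(i,j)$ is the $r$th pair and $e_{ij}$ are the matrix units, let $E_r$ be the plane with the orthonormal basis
$$
X_r:=\frac{e_{ij}+e_{ji}}{\sqrt{2M_g(\lambda_i,\lambda_j)}},\qquad
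Y_r:=\frac{\im(e_{ij}-e_{ji})}{\sqrt{2M_g(\lambda_i,\lambda_j)}} .
$$
Then $E=E_0\oplus E_1\oplus\dots\oplus E_N$ is an orthogonal sum, where $E_0\ne\{0\}$ consists of the elements of $E$ commuting with $D$. Define operators $B$ and $T$ on $E$ which vanish on $E_0$ and satisfy
$$
BX_r=b_rX_r,\quad BY_r=b_rY_r,\qquad TX_r=-t_rY_r,\quad TY_r=t_rX_r .
$$
They commute, $B$ is symmetric and $T$ is skew-symmetric. Let $V:\bbbr^m\to E$ send the standard basis to $A_1,\dots,A_m$. The formulas above, together with $\Tr D[A,A']=\sum_{ij}(\lambda_i-\lambda_j)A_{ij}A'_{ji}$, give
\begin{equation}\label{E:model}
G=V^\tp V,\qquad F=V^\tp BV,\qquad \Omega=V^\tp TV .
\end{equation}

If $V$ is not injective, then all three determinants vanish. Otherwise we set
$$
u:=\sqrt{\frac{\Det F}{\Det G}},\qquad w:=\sqrt{\frac{\Det\Omega}{\Det G}} .
$$
These numbers depend only on the subspace $\ran V$, and $u=0$ implies $w=0$. A point $(u,w)$ obtained in this way will be called {\bf attainable}. Since the observables can be rescaled, the attainable set describes the joint range of the three determinants. For $m>2N$ we have $u=w=0$, so only $m\le 2N$ is of interest.

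\section{Bounds by commutators}

For the usual covariance, Robertson's principle \cite{Rob} says that $\Det G\ge\Det\Omega$; for other covariances see \cite{GI}. The dynamical uncertainty principle $\Det G\ge\Det(\frac12 f(0)F)$, again for the usual covariance, was proved in \cite{andai,GII}. Gibilisco, Hiai and Petz \cite{GHP} extended it to
\begin{equation}\label{E:GHP}
\Det G\ge c^m\Det F\qquad\mbox{if}\quad f(x)g(x)\ge c(x-1)^2\ \mbox{ for all }x>0 .
\end{equation}
They compare the two quadratic forms in an eigenbasis of $D$, and (\ref{E:model}) is a continuation of that idea. The hypothesis in (\ref{E:GHP}) amounts to $c\le f(0)g(0)$. Hence the inequality is empty when $f(0)g(0)=0$, for instance for the Kubo--Mori metric. Lovas and Andai \cite{LA} refined the dynamical principle by inserting another covariance between its two sides.

Optimal constants for a fixed state were found recently, in the case of the usual covariance. Yamashita, Mayumi and Kimura \cite{YMK} and Kimura \cite{K} treat a single observable. For $f(0)>0$ their result reads $u^2\le b_1$, and they also show that the classical part of the variance can be added to the bound. For two observables, the sharp Robertson--Schr\"odinger relation of \cite{KMY} reads $w\le t_1$. Only the extreme eigenvalues of $D$ enter these bounds.

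State-independent inequalities containing all three determinants were given by Yu and Oh \cite{YO}. For the usual covariance and the Wigner--Yanase function $f(x)=(1+\sqrt x)^2/4$ they proved
\begin{equation}\label{E:YO}
(\Det G)^{2/m}-(\Det\Omega)^{2/m}\ge\Big((\Det G)^{1/m}-\tfrac18(\Det F)^{1/m}\Big)^2 ,
\end{equation}
and they have related bounds for every $f$ with $f(0)>0$. The connection of such inequalities with the Cram\'er--Rao bound is discussed in \cite{FSG}.

\section{Inequalities for a fixed state}

We begin with two easy facts, which settle the case of odd $m$.

\begin{lemma}\label{L:star}
If $(u,w)$ is attainable, then so is $(su,sw)$ for $0\le s\le1$.
\end{lemma}

\begin{proof}
We may assume $u>0$, so that $\ran V\cap E_0=\{0\}$. Take $0\ne A_0\in E_0$ and replace $A_1$ by $A_1+aA_0$. The matrices $F$ and $\Omega$ stay the same, while $\Det G$ is continuous in $a$ and tends to infinity. For $s=0$ replace $A_1$ by $A_0$.
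\end{proof}

\begin{Thm}\label{T:const}
Let $d_1,\dots,d_{2N}$ be the sequence $b_1,b_1,b_2,b_2,\dots,b_N,b_N$, and let $m\le 2N$. Then
\begin{equation}\label{E:const}
\Det G\ge\frac{\Det F}{d_1d_2\cdots d_m},
\end{equation}
and $\Det F/\Det G$ takes every value in $[0,d_1\cdots d_m]$.
\end{Thm}

\begin{proof}
We may take $G=I$. Then $F$ is a compression of $B$, and by Cauchy's interlacing theorem its $i$th largest eigenvalue is at most $d_i$. The first $m$ of the observables $X_1,Y_1,X_2,Y_2,\dots$ give equality. Lemma \ref{L:star} gives the smaller values.
\end{proof}

Since $1/b_r>f(0)g(0)$, the constant in (\ref{E:const}) is strictly larger than that in (\ref{E:GHP}), and it is positive for all $f$ and $g$. If $m$ is odd, then $\Det\Omega=0$ and Theorem \ref{T:const} describes the whole attainable set.

From now on $m=2k$ with $1\le k\le N$. Put $b_0=t_0=0$. For a $k$-element set $\Lambda\subset\{0,1,\dots,N\}$ let
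$$
b_\Lambda:=\prod_{r\in\Lambda}b_r,\qquad t_\Lambda:=\prod_{r\in\Lambda}t_r .
$$
Let $\Gamma$ be the union of the segments joining $(b_\Lambda,t_\Lambda)$ to $(b_{\Lambda'},t_{\Lambda'})$, where $\Lambda$ and $\Lambda'$ have exactly $k-1$ common elements. For $u\ge0$ define
$$
\Phi(u):=\max\{w':(u',w')\in\Gamma,\ u'\le u\}.
$$

The main step is to show that $w\le\Phi(u)$. We shall maximize $w$ for given $u$, with the Lagrange function
$$
\iL(V):=\log w^2-\theta\log u^2=\log\Det\Omega-\theta\log\Det F-(1-\theta)\log\Det G .
$$
The gradients of the three log-determinants with respect to $V$ are $2TV\Omega^{-1}$, $2BVF^{-1}$ and $2VG^{-1}$. At a constrained maximum where $w>0$ and $du\ne0$, there is therefore a multiplier $\theta$ such that
\begin{equation}\label{E:first}
TV\Omega^{-1}=\theta BVF^{-1}+(1-\theta)VG^{-1},
\end{equation}
and the second order necessary condition is
\begin{equation}\label{E:second}
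\frac{d^2}{d\varepsilon^2}\iL(V+\varepsilon Z)\Big|_{\varepsilon=0}\le0
\qquad\mbox{whenever}\quad du(Z)=0 .
\end{equation}

In the next two lemmas $b_r$ and $t_r$, $1\le r\le N$, may be arbitrary positive numbers in the model (\ref{E:model}). We call them {\bf generic} if
\begin{itemize}
\item each of the sequences $(b_r)$, $(t_r)$, $(t_r/b_r)$ has distinct terms, and
\item no three points $(1/b_r,\pm1/t_r)$ with distinct indices are collinear, for any choice of the signs.
\end{itemize}
Generic data are dense.

\begin{lemma}\label{L:plane}
Let the data be generic and $k\ge2$. Assume that $w>0$ and that $V$ satisfies {\rm(\ref{E:first})} and {\rm(\ref{E:second})} with $0<\theta<1$. Then $\ran V$ contains one of the planes $E_1,\dots,E_N$.
\end{lemma}

\begin{proof}
Suppose that it contains none of them.

\smallskip
{\it Step 1: the first order condition.}
Replacing $V$ by $VF^{-1/2}$, we may assume $F=I$. Put
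$$
H:=G^{-1},\qquad C:=BV-VH,\qquad S:=C^\tp C,\qquad K:=H+\theta S .
$$
Then $V^\tp C=0$, and by (\ref{E:first})
\begin{equation}\label{E:BVTV}
BV=VH+C,\qquad TV=(VH+\theta C)\Omega .
\end{equation}
Hence $V^\tp BTV=K\Omega$. The left-hand side is skew-symmetric, so $K$ commutes with $\Omega$. Thus $\bbbr^m$ is an orthogonal sum of $k$ planes invariant under $\Omega$, with projections $P_1,\dots,P_k$, such that $K=\sum_j\kappa_jP_j$. We shall use the following fact three times:
\begin{equation}\label{E:noeig}
Cz\ne0\quad\mbox{for every common eigenvector $z\in\bbbc^m$ of $K$ and $\Omega$.}
\end{equation}
Indeed, let $Kz=\kappa z$, $\Omega z=\mu z$ and $Cz=0$. Then $Hz=\kappa z$, so $\kappa\mu\ne0$, and (\ref{E:BVTV}) gives $TVz=\kappa\mu Vz$. The nonzero eigenvalues $\pm\im t_r$ of $T$ are simple. Hence the real and imaginary parts of $Vz$ span some $E_r$, contrary to our supposition.

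In particular $CP_j\ne0$ for all $j$, and the numbers $\pi_j:=\Tr SP_j/\Tr S$ are positive.

\smallskip
{\it Step 2: the second order condition.}
Let $R$ be a real linear combination of the $P_j$ and take $Z=CR$. Put $S_1:=C^\tp BC$ and $S':=\Omega^{-1}S\Omega$. From (\ref{E:BVTV}) and $TC=BTV-TVH$ we get
$$
C^\tp BV=S,\qquad C^\tp TV=\theta S\Omega,\qquad
C^\tp TC=(SH+\theta S_1)\Omega-\theta S\Omega H .
$$
So the three matrices belonging to $V+\varepsilon Z$ are
\begin{align*}
G_\varepsilon&=G+\varepsilon^2RSR,\\
F_\varepsilon&=I+\varepsilon(SR+RS)+\varepsilon^2RS_1R,\\
\Omega_\varepsilon&=\Omega+\varepsilon\theta\,\Omega(SR+RS')+\varepsilon^2R\,C^\tp TC\,R .
\end{align*}
We expand the log-determinants, using that $R$, $K$ and $\Omega$ commute with each other. The coefficients of $\varepsilon^2$ are
\begin{align*}
\log\Det G_\varepsilon:\quad&\Tr HRSR=\Tr R^2SK-\theta\Tr SRSR,\\
\log\Det F_\varepsilon:\quad&\Tr R^2S_1-\Tr R^2S^2-\Tr SRSR,\\
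\log\Det\Omega_\varepsilon:\quad&\Tr R^2(SH+\theta S_1-\theta S'H)-\theta^2\Tr R^2S'S-\theta^2\Tr SRSR\\
&=\Tr R^2(SH+\theta S_1)-\theta\Tr R^2SK-\theta^2\Tr SRSR .
\end{align*}
The last equality uses $H+\theta S=K$ and $\Tr R^2S'K=\Tr R^2SK$. In the combination $\iL$ all terms cancel except
$$
2\theta(1-\theta)\Tr SRSR=2\theta(1-\theta)\Tr\big[(CRC^\tp)^2\big].
$$
The derivative of $\log u$ in the direction $Z$ is $\Tr SR$. By (\ref{E:second}), therefore, $\Tr SR=0$ implies $CRC^\tp=0$. The choice $R=P_j-\pi_jI$ gives
$$
CP_jC^\tp=\pi_j\,CC^\tp\qquad(1\le j\le k).
$$

Two real matrices $M,M'$ of the same size with $MM^\tp=M'M'^\tp$ differ by an orthogonal factor on the right. Hence we can choose orthonormal bases in the $k$ planes, and a map $C_0:\bbbr^2\to E$, such that
\begin{equation}\label{E:C0}
C=\big(\sqrt{\pi_1}\,C_0,\dots,\sqrt{\pi_k}\,C_0\big),\qquad
\Omega=\bigoplus_j\omega_jJ,\qquad
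J:=\begin{pmatrix}0&1\\-1&0\end{pmatrix}.
\end{equation}
Here the $\omega_j$ are nonzero and may have either sign. Moreover
\begin{equation}\label{E:distinct}
(\kappa_1,\omega_1)\ne(\kappa_2,\omega_2),
\end{equation}
since otherwise $z=(\sqrt{\pi_2}\,e,-\sqrt{\pi_1}\,e,0,\dots,0)$, with an eigenvector $e$ of $J$, would violate (\ref{E:noeig}).

\smallskip
{\it Step 3: at most two planes are involved.}
Let $r\ge1$ be such that $\ran V$ is not orthogonal to $E_r$. Take $\xi\ne0$ in the complexification of $E_r$ with $T\xi=\im t_r\xi$. Then $z:=V^\tp\xi\ne0$. Applying the transposes of (\ref{E:BVTV}) to $\xi$, we obtain
$$
(b_r-K)z=C^\tp\xi-\theta Sz,\qquad
(\im t_r\Omega^{-1}-K)z=\theta(C^\tp\xi-Sz).
$$
If both right-hand sides were zero, then $Sz=0$, hence $Cz=0$, and $z$ would violate (\ref{E:noeig}). Both lie in the range of $C^\tp$. By (\ref{E:C0}) there are $v,v'\in\bbbc^2$, not both zero, such that the components $z_j\in\bbbc^2$ of $z$ satisfy
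$$
(b_r-\kappa_j)z_j=\sqrt{\pi_j}\,v,\qquad
(\im t_r\omega_j^{-1}J^{-1}-\kappa_j)z_j=\sqrt{\pi_j}\,v' .
$$
It follows that $(\im t_r\omega_j^{-1}J^{-1}-\kappa_j)v=(b_r-\kappa_j)v'$. Expand $v$ and $v'$ in an eigenbasis of $\im J^{-1}$, whose eigenvalues are $\pm1$. We find a sign $\sigma_r$ and scalars $(a,a')\ne(0,0)$ with
$$
(\sigma_rt_r/\omega_j-\kappa_j)\,a=(b_r-\kappa_j)\,a'\qquad(j=1,2).
$$
The determinant of this system is zero. After division by $\sigma_rt_rb_r$ this reads
$$
\Big(\frac{\kappa_2}{\omega_1}-\frac{\kappa_1}{\omega_2}\Big)\frac1{b_r}
+(\kappa_1-\kappa_2)\frac{\sigma_r}{t_r}=\frac1{\omega_1}-\frac1{\omega_2}.
$$
By (\ref{E:distinct}) this is a nontrivial affine equation for the point $(1/b_r,\sigma_r/t_r)$, and its coefficients do not depend on $r$. As the data are generic, it can hold for at most two indices $r$.

Projecting (\ref{E:first}) onto $E_0$ shows that $\ran V\perp E_0$. So $\ran V$ lies in the sum of two planes $E_r$. Its dimension is at least $4$, hence it equals this sum. This is a contradiction.
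\end{proof}

\begin{lemma}\label{L:upper}
For every injective $V:\bbbr^{2k}\to E$ there is $(u',w')\in\Gamma$ with $u'\le u$ and $w'\ge w$.
\end{lemma}

\begin{proof}
The origin belongs to $\Gamma$, so we may assume $w>0$. For a fixed $V$, the numbers $u,w$ and the finitely many segments of $\Gamma$ depend continuously on the data. So we may also assume that the data are generic. We use induction on $k$.

Let $k=1$. Choose an orthonormal basis $A,A'$ of $\ran V$ with $\<A,BA'\>=0$. Let $\rho_r$ be the product of the norms of the components of $A$ and $A'$ in $E_r$. By the Schwarz inequality,
$$
\sum_r\rho_r\le1,\qquad \sum_r\rho_rb_r\le u,\qquad \sum_r\rho_rt_r\ge|\<A,TA'\>|=w .
$$
The point $\sum_r\rho_r(b_r,t_r)$ lies in the convex hull of the points $(b_r,t_r)$, $0\le r\le N$. The highest point of this polygon with the same abscissa belongs to $\Gamma$.

Let $k\ge2$. The Grassmannian is compact, so we may replace $V$ by a maximizer of $w$ among the subspaces whose $u$ does not exceed the given value. Suppose that $\ran V$ contains a plane $E_r$, $r\ge1$. Then $G$, $F$ and $\Omega$ are block diagonal in a suitable basis, and $(u,w)=(b_r\tilde u,t_r\tilde w)$, where $(\tilde u,\tilde w)$ belongs to a subspace of $E\ominus E_r$ of dimension $2k-2$. In this case the induction hypothesis finishes the proof.

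The eigenspaces of $B$, and also those of $T^2$, are $E_0,\dots,E_N$. If $\ran V$ is invariant under $B$ or $T$, it is thus the sum of its intersections with them. Since $\Omega$ is invertible, it is then a sum of $k$ of the planes $E_1,\dots,E_N$. This covers the case $du=0$, in which $BVF^{-1}=VG^{-1}$.

Otherwise (\ref{E:first}) and (\ref{E:second}) hold, and $\theta\ge0$ because the constraint is an upper bound on $u$. If $\theta=0$, then $\ran V$ is invariant under $T$. If $0<\theta<1$, then Lemma \ref{L:plane} applies.

If $\theta=1$, let $V_1$ be $V$ followed by the projection onto $E_0^\perp$. It has the same $F$ and $\Omega$, and $V_1^\tp V_1\le G$. By (\ref{E:first}) its range is invariant under the operator $B^{-1}T$ on $E_0^\perp$, whose square has the eigenspaces $E_1,\dots,E_N$. As before, $\ran V_1$ is a sum of $k$ planes. So $(u,w)=s(b_\Lambda,t_\Lambda)$ for some $\Lambda$ and $0<s\le1$, and this point is in $\Gamma$.

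Finally, $\theta>1$ is impossible. In that case (\ref{E:first}) gives $\ran V\perp E_0$. For a nonzero $Z$ with range in $E_0$, the map $V+\varepsilon Z$ has the matrices $G+\varepsilon^2Z^\tp Z$, $F$ and $\Omega$. Thus $du(Z)=0$, while the coefficient of $\varepsilon^2$ in $\iL$ is $(\theta-1)\Tr G^{-1}Z^\tp Z>0$. This contradicts (\ref{E:second}).
\end{proof}

We return to the ordered data (\ref{E:order}) and look for the remaining part of the boundary. Put
$$
U:=b_1\cdots b_k,\qquad W:=t_1\cdots t_k,\qquad
\beta:=\frac{b_{k+1}}{b_k},\qquad \tau:=\frac{t_{k+1}}{t_k},
$$
with $\beta=\tau=0$ if $k=N$. On the triangle $\Delta:=\{(p,q):p,q\ge0,\ p+q\le1\}$ define
$$
\eta(p,q):=\beta+(1-\beta)(p^2-\beta q^2).
$$
Every point of $\Delta$ can be written as $p=\cos\alpha\cos\alpha'$, $q=\sin\alpha\sin\alpha'$: it suffices to solve $\cos(\alpha\mp\alpha')=p\pm q$. In these terms
\begin{equation}\label{E:eta}
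\eta(p,q)=(\cos^2\alpha+\beta\sin^2\alpha)(\cos^2\alpha'+\beta\sin^2\alpha').
\end{equation}

\begin{lemma}\label{L:lower}
For every injective $V:\bbbr^{2k}\to E$ there is $(p,q)\in\Delta$ such that
$$
u^2\le U^2\eta(p,q)\qquad\mbox{and}\qquad w\ge W(p-\tau q).
$$
\end{lemma}

\begin{proof}
Write $B=B'\oplus B''$ and $T=T'\oplus T''$ with respect to $E':=E_1\oplus\dots\oplus E_k$ and its orthogonal complement. By continuity and the compactness of $\Delta$, we may assume that $\ran V$ is the graph of a linear map $X:E'\to E'^\perp$. Then we can take
$$
G=I+X^\tp X,\qquad F=B'+X^\tp B''X,\qquad \Omega=T'+X^\tp T''X .
$$
Let $s_1\ge\dots\ge s_{2k}\ge0$ be the singular values of $X$, and define $\alpha,\alpha'\in[0,\pi/2)$ by
$$
1+\tan^2\alpha=\prod_{j=1}^k(1+s_{2j-1}^2),\qquad
1+\tan^2\alpha'=\prod_{j=1}^k(1+s_{2j}^2).
$$
With $p=\cos\alpha\cos\alpha'$ and $q=\sin\alpha\sin\alpha'$ we have $(p,q)\in\Delta$ and $\Det G=p^{-2}$. Since $\|B'^{-1}\|\,\|B''\|=\beta\le1$,
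$$
\Det F\le U^2\prod_{i=1}^{2k}(1+\beta s_i^2)\le U^2(1+\beta\tan^2\alpha)(1+\beta\tan^2\alpha').
$$
By (\ref{E:eta}) this is the first inequality.

For the second, write $\Omega=|T'|^{1/2}(J'+Y)|T'|^{1/2}$, where $J'$ is orthogonal and $Y:=|T'|^{-1/2}X^\tp T''X|T'|^{-1/2}$. As $Y$ is skew-symmetric, its singular values in decreasing order have the form $y_1,y_1,\dots,y_k,y_k$. Horn's inequality for the singular values of a product gives
$$
\prod_{j\le l}y_j\le\prod_{j\le l}\tau s_{2j-1}s_{2j}\qquad(1\le l\le k).
$$
Weak log-majorization implies weak majorization (see \cite[Chapters II and III]{Bh} for these facts). Together with the Schwarz inequality this yields
$$
\sum_jy_j\le\tau\sum_js_{2j-1}s_{2j}\le\tau\tan\alpha\tan\alpha'=\tau q/p .
$$
We may assume $\tau q/p<1$, for otherwise there is nothing to prove. The matrix $M:=J'^{-1}Y$ has the same singular values as $Y$, and Weyl's inequality gives $|\Tr M^l|\le2\sum_jy_j^l$ for $l\ge1$. The series of the logarithm then shows that $\Det(I+M)\ge\prod_j(1-y_j)^2$. Therefore
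$$
\sqrt{\Det\Omega}\ge W\prod_j(1-y_j)\ge W(1-\tau q/p),
$$
and it remains to multiply by $p$.
\end{proof}

For $0\le y\le1$ let
$$
h(y):=\max\big\{\sqrt{\eta(p,q)}:(p,q)\in\Delta,\ p-\tau q=y\big\}.
$$
To compute it, one maximizes $y^2+2\tau yq+(\tau^2-\beta)q^2$ over $0\le q\le(1-y)/(1+\tau)$. If $\beta\le\tau^2$, the right endpoint is optimal and
\begin{equation}\label{E:hlin}
h(y)=\frac{\tau+\beta+(1-\beta)y}{1+\tau}.
\end{equation}
If $\beta>\tau^2$, then $h(y)=\sqrt{\eta(y+\tau q,q)}$ with $q=\min\{\frac{1-y}{1+\tau},\frac{\tau y}{\beta-\tau^2}\}$. We can now state the main result.

\begin{Thm}\label{T:main}
Let $f$ and $g$ be arbitrary standard functions and $m=2k\le2N$. A pair $(u,w)$ of nonnegative numbers is attainable by $m$ observables in the state $D$ if and only if
\begin{equation}\label{E:main}
w\le\Phi(u)\qquad\mbox{and}\qquad u\le U\,h(w/W).
\end{equation}
{\rm(}Since $\Phi\le W$, the first condition ensures that $h(w/W)$ is defined.{\rm)}
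\end{Thm}

\begin{proof}
When $(p,q)\in\Delta$ moves along the segment towards $(1,0)$, neither $\eta(p,q)$ nor $p-\tau q$ decreases, and both end at the value $1$.

Let $(u,w)$ be attainable. The first condition is Lemma \ref{L:upper}. Take $(p,q)$ from Lemma \ref{L:lower} and move it towards $(1,0)$ until $p-\tau q=w/W$. This proves the second condition.

For the converse we use two families of examples. First, every point of $\Gamma$ is attainable. If $0\notin\Lambda$, the observables $X_r,Y_r$ $(r\in\Lambda)$ give $(b_\Lambda,t_\Lambda)$, and Lemma \ref{L:star} gives the segment from there to the origin. Let $\Lambda'$ arise from $\Lambda$ by exchanging $r$ for $s\ne0$. The corresponding segment is traced by $X_l,Y_l$ $(l\in\Lambda\cap\Lambda')$ together with
\begin{equation}\label{E:mixed}
\sqrt\rho\,X_r+\sqrt{1-\rho}\,X_s,\qquad \sqrt\rho\,Y_r+\sqrt{1-\rho}\,Y_s\qquad(0\le\rho\le1).
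\end{equation}
Second, if $k<N$, then $X_l,Y_l$ $(l<k)$ together with
$$
\cos\alpha\,X_k+\sin\alpha\,X_{k+1},\qquad \cos\alpha'\,Y_k-\sin\alpha'\,Y_{k+1}
$$
give, by (\ref{E:eta}), the points
\begin{equation}\label{E:points}
\big(U\sqrt{\eta(p,q)},\ W|p-\tau q|\big),\qquad(p,q)\in\Delta .
\end{equation}

Now assume (\ref{E:main}). If $u=0$, then $w=0$, and the origin is attainable. Let $u>0$. By Lemma \ref{L:star} it is enough to find an attainable point $s(u,w)$ with $s\ge1$.

Suppose that $w/u\ge W/U$. Start from a point $(u',w')\in\Gamma$ with $u'\le u$ and $w'\ge w$. Move to the upper end of its segment, and then exchange the indices larger than $k$, one at a time, for the missing indices in $\{1,\dots,k\}$. This is a path in $\Gamma$ ending at $(U,W)$, and by (\ref{E:order}) its ordinate stays at least $w>0$. It starts on or above the ray through $(u,w)$ and ends on or below it. So it meets the ray in a point of the required kind.

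Suppose that $w/u<W/U$. Then $k<N$, because $h(y)=y$ for $k=N$. Take the maximizer $(p,q)$ in the definition of $h(w/W)$ and move it to $(1,0)$. The points (\ref{E:points}) form a path from $(Uh(w/W),w)$ to $(U,W)$ whose abscissa stays at least $u$. It starts on or below the ray and ends above it, so it also contains a point of the required kind.
\end{proof}

For $\Det F>0$, the second condition in (\ref{E:main}) is the following form of the dynamical uncertainty principle:
$$
\Det G\ \ge\ \frac{1}{h(w/W)^2}\prod_{r=1}^k\left(\frac{f(x_r)g(x_r)}{(1-x_r)^2}\right)^2\Det F .
$$
Always $h\le1$. If $k=N$ or $x_k<x_{k+1}$, then $h(y)<1$ for $y<1$. In that case even the optimal constant of Theorem \ref{T:const} is improved, unless the Robertson ratio $w$ has its largest possible value $W$.

The classical term of \cite{YMK,K} can be retained for any number of observables. Let $G_0$ be the covariance matrix of the components of $A_1,\dots,A_m$ in $E_0$, that is, of their pinchings by the spectral projections of $D$.

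\begin{Cor}
If $\Det F>0$, then {\rm(\ref{E:const})} and {\rm(\ref{E:main})} remain true when $\Det G$ is replaced, also in the definition of $u$ and $w$, by
$$
\big((\Det G)^{1/m}-(\Det G_0)^{1/m}\big)^m .
$$
\end{Cor}

\begin{proof}
The components orthogonal to $E_0$ have the matrices $G-G_0$, $F$ and $\Omega$. By Minkowski's determinant inequality, the displayed number is at least $\Det(G-G_0)>0$. So the modified pair $(u,w)$ is attainable by Lemma \ref{L:star}.
\end{proof}

For the usual covariance the formulas simplify. Every standard $f$ has a representation
$$
\frac1{f(x)}=\int_{[0,1]}\frac{1+s}{2}\Big(\frac1{x+s}+\frac1{1+sx}\Big)\,d\nu(s)
$$
with a probability measure $\nu$, see \cite{ACH,H}. If $g(x)=(1+x)/2$, then $t(x)=(1-x)/(1+x)$ and $b(x)=\psi(t(x))$, where
\begin{equation}\label{E:psi}
\psi(t):=\frac{4t^2}{M_f(1-t,1+t)}
=\int_{[0,1]}\frac{4t^2}{1-\big(\frac{1-s}{1+s}\big)^2t^2}\,d\nu(s)\qquad(0\le t<1).
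\end{equation}
Hence $\psi(t)/t^2$ is nondecreasing, so $\beta\le\tau^2$ and (\ref{E:hlin}) applies. The second condition in (\ref{E:main}) becomes linear:
\begin{equation}\label{E:linear}
(\tau+\beta)\sqrt{\Det G}\ \ge\ \frac{1+\tau}{U}\sqrt{\Det F}-\frac{1-\beta}{W}\sqrt{\Det\Omega}.
\end{equation}

As an example take $f(x)=g(x)=(1+x)/2$, $D=\frac17\Diag(4,2,1)$ and $m=2$. Inequality (\ref{E:GHP}) gives $u\le4$, and the bounds of \cite{YMK,KMY} imply $u\le36/25$ and $w\le3/5$. The attainable set is the quadrilateral with the vertices
$$
(0,0),\qquad \Big(\frac45,0\Big),\qquad \Big(\frac{36}{25},\frac35\Big),\qquad \Big(\frac49,\frac13\Big).
$$
So for two commuting observables the constant in (\ref{E:GHP}) can be multiplied by $25$. For four arbitrary observables, Theorem \ref{T:const} multiplies it by $625$.

For this choice of $f$ and $g$, and for any $D$ and $k$, all the points $(b_\Lambda,t_\Lambda)$ lie on the parabola $u=4^kw^2$. Each of them is therefore on the graph of $\Phi$. This shows that the combinatorial form of $\Phi$ cannot be avoided.

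\section{Inequalities for all states}

In this section the state and the dimension are allowed to vary. Put $b_\infty:=1/(f(0)g(0))\in(0,\infty]$. Apply Theorem \ref{T:const} to the states proportional to $\Diag(x,1,\dots,1)$ and let $x\to0$. It follows that $u^2$ takes exactly the values in $[0,b_\infty^m)$. It remains to find how large $w$ can be for a given $u$.

For $0\le v<b_\infty$ let $\varphi(v)$ be the supremum of $\rho t(x)+(1-\rho)t(x')$ over all $x,x'\in(0,1]$ and $\rho\in[0,1]$ with $\rho b(x)+(1-\rho)b(x')=v$. In other words, $\varphi$ is the least concave majorant of $t\circ b^{-1}$. It is nondecreasing, as one sees by moving $x$ and $x'$ towards $0$.

\begin{Thm}
Let $m=2k$ and $0<u<b_\infty^k$. The supremum of $w$ over all states and observables with this value of $u$ equals
$$
\sup\big\{\varphi(v_1)\cdots\varphi(v_k):\ 0<v_j<b_\infty,\ v_1\cdots v_k=u\big\}.
$$
\end{Thm}

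\begin{proof}
The point $(u',w')$ of Lemma \ref{L:upper} satisfies $u'=v_1\cdots v_k$ and $w'\le\varphi(v_1)\cdots\varphi(v_k)$ for some $v_j\in[0,b_\infty)$. Increasing the $v_j$ until their product is $u$, we get the upper bound.

Conversely, choose for each $v_j$ an admissible triple $x,x',\rho$. Let $D$ be proportional to the diagonal matrix whose entries are $1$ and the $2k$ chosen numbers $x,x'$. Pairing each of these with the entry $1$ gives $2k$ orthogonal planes. (A plane with ratio $1$ lies in $E_0$, in agreement with $b(1)=t(1)=0$.) Form one pair (\ref{E:mixed}) for each $j$. The three matrices are then block diagonal, $u=v_1\cdots v_k$, and $w$ is the product of the $k$ numbers $\rho t(x)+(1-\rho)t(x')$.
\end{proof}

For the usual covariance the answer has a closed form.

\begin{Thm}
Let $g(x)=(1+x)/2$, let $f$ be standard and $m=2k$. A pair $(u,w)$ of nonnegative numbers is attainable in some state if and only if $w<1$ and
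\begin{equation}\label{E:all}
\frac{4w^{2/k}}{M_f(1-w^{1/k},\,1+w^{1/k})}\ \le\ u^{1/k}\ <\ \frac{2}{f(0)} ,
\end{equation}
where $2/f(0)=\infty$ if $f(0)=0$.
\end{Thm}

\begin{proof}
Let $(u,w)$ be attainable. Then $w\le W<1$ and $u\le U<(2/f(0))^k$. By (\ref{E:psi}), $\psi$ is a power series with nonnegative coefficients, so it is increasing and convex. The point of Lemma \ref{L:upper} therefore satisfies $w'=s_1\cdots s_k$ and $u'\ge\psi(s_1)\cdots\psi(s_k)$ for some $s_j\in[0,1)$. H\"older's inequality for the power series gives
$$
u\ge\psi(s_1)\cdots\psi(s_k)\ge\psi\big((s_1\cdots s_k)^{1/k}\big)^k\ge\psi(w^{1/k})^k ,
$$
which is the first inequality in (\ref{E:all}).

Conversely, assume the conditions. We may take $u>0$. Choose $x\in(0,1)$ with $b(x)=u^{1/k}$, and let $D$ be proportional to $\Diag(x,1,\dots,1)$ with $k+1$ ones. Then $U=u$ and $\beta=1$, so $h\equiv1$. The first inequality in (\ref{E:all}) says that $w\le t(x)^k=W=\Phi(U)$. Hence Theorem \ref{T:main} applies.
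\end{proof}

The second inequality in (\ref{E:all}) is the dynamical uncertainty principle. For the Wigner--Yanase function the first one is the inequality (\ref{E:YO}) of Yu and Oh, and for $f(x)=(1+x)/2$ it is the Cram\'er--Rao type bound $\Det G\,\Det F\ge4^m(\Det\Omega)^2$. The theorem gives the corresponding sharp bound for every standard $f$, and it shows that there is no further state-independent relation between the three determinants.

\begin{thebibliography}{99}

\bibitem{andai}
A. Andai, Uncertainty principle with quantum Fisher information, J. Math. Phys. {\bf 49} (2008), 012106.

\bibitem{ACH}
K. Audenaert, L. Cai and F. Hansen, Inequalities for quantum skew information, Lett. Math. Phys. {\bf 85} (2008), 135--146.

\bibitem{Bh}
R. Bhatia, {\it Matrix Analysis}, Springer, New York, 1997.

\bibitem{FSG}
F. Fr\"owis, R. Schmied and N. Gisin, Tighter quantum uncertainty relations follow from a general probabilistic bound, arXiv:1409.4440.

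\bibitem{GHP}
P. Gibilisco, F. Hiai and D. Petz, Quantum covariance, quantum Fisher information, and the uncertainty relations, IEEE Trans. Inform. Theory {\bf 55} (2009), 439--443; arXiv:0712.1208.

\bibitem{GII}
P. Gibilisco, D. Imparato and T. Isola, A Robertson-type uncertainty principle and quantum Fisher information, Linear Algebra Appl. {\bf 428} (2008), 1706--1724.

\bibitem{GI}
P. Gibilisco and T. Isola, How to distinguish quantum covariances using uncertainty relations, J. Math. Anal. Appl. {\bf 384} (2011), 670--676.

\bibitem{H}
F. Hansen, Metric adjusted skew information, Proc. Natl. Acad. Sci. USA {\bf 105} (2008), 9909--9916.

\bibitem{K}
G. Kimura, Hiai--Petz skew informations and sharp uncertainty relations for a single observable, arXiv:2609.13870.

\bibitem{KMY}
G. Kimura, A. Mayumi and H. Yamashita, Tight generalization of Robertson-type uncertainty relations, arXiv:2505.19861.

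\bibitem{LA}
A. Lovas and A. Andai, Refinement of Robertson-type uncertainty principles with geometric interpretation, arXiv:1311.5069.

\bibitem{P96}
D. Petz, Monotone metrics on matrix spaces, Linear Algebra Appl. {\bf 244} (1996), 81--96.

\bibitem{P02}
D. Petz, Covariance and Fisher information in quantum mechanics, J. Phys. A {\bf 35} (2002), 929--939.

\bibitem{Rob}
H. P. Robertson, An indeterminacy relation for several observables and its classical interpretation, Phys. Rev. {\bf 46} (1934), 794--801.

\bibitem{YMK}
H. Yamashita, A. Mayumi and G. Kimura, Optimal uncertainty relations for a single observable, arXiv:2605.26331.

\bibitem{YO}
S. Yu and C. H. Oh, Robertson--Schr\"odinger uncertainty relation refined by skew information, arXiv:1303.6404.

\end{thebibliography}

\end{document}
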